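\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\Gamma}
\newcommand{\Bl}{B\ell}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[$2$-torsion in the $n$-solvable filtration via characters]{$2$-Torsion in the $n$-Solvable Filtration via Generic Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Harvey and Leidy proved that, for $n\geq 2$, the quotient $\F_n/\F_{n.5}$ of the solvable filtration of the knot concordance group contains independent elements of order two indexed by strongly coprime sequences of polynomials. The representatives are negative amphichiral and rationally slice. We give a short proof of the full theorem, for the same knots. One computation of intersection numbers replaces the higher-order Blanchfield forms, and evaluation at a generic complex character replaces the analysis of localized higher-order Alexander modules.
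\end{abstract}

\maketitle

\section{Introduction}

A knot is a smooth oriented circle in $S^3$, and it is \textbf{slice} if it bounds a smooth disk in $B^4$. Write $\overline K$ for the mirror image of $K$ and $-K$ for the reverse of $\overline K$. Knots $K_0$ and $K_1$ are concordant if $K_0\#-K_1$ is slice, and concordance classes form an abelian group $\mathcal C$. A \textbf{negative amphichiral} knot, that is, one isotopic to $-K$, has order at most two in $\mathcal C$. We are concerned with how deep such a knot can lie in the Cochran-Orr-Teichner filtration \cite{COT}
$$
\cdots\subset\F_{n.5}\subset\F_n\subset\cdots\subset\F_{0.5}\subset\F_0\subset\mathcal C
$$
without being slice. Put $\mathbb G_n=\F_n/\F_{n.5}$.

The work of Fox-Milnor \cite{FM} and Levine \cite{Le} gives $\Z_2^\infty\subset\mathbb G_0$. Livingston's examples \cite{Li}, detected by Casson-Gordon invariants, give $\Z_2^\infty\subset \mathbb G_1$. For $n\geq2$, Cochran, Harvey and Leidy \cite{CHL} constructed subgroups
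\begin{equation}\label{eq:big}
\bigoplus_{\mathbb P_n}\Z_2\subset\mathbb G_n,
\end{equation}
where $\mathbb P_n$ is a set of $n$-tuples of polynomials that record torsion in the classical and higher-order Alexander modules of the generators. Their result is stated in full as Theorem~\ref{thm:bigsum}.

The original proof has two halves. The first shows that summands with the wrong polynomials vanish in a refined filtration. It is imported from \cite{CHL5}, along with the functoriality and subgroup properties of that filtration. The second shows that the remaining summand does not vanish. It uses a tower of $4$-manifolds, a second commutator series, and non-triviality, non-singularity and isotropy theorems for Blanchfield forms over noncommutative localizations. Jang \cite{Ja} later obtained $\Z_2^\infty\subset\mathbb G_n$ without the refined filtrations, using different knots. Her proof needs Cha's amenable signature theorem \cite{Cha} and, again, localized higher-order Blanchfield forms.

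Here we prove \eqref{eq:big} with one $4$-manifold and one induction, which treats all summands together. The only linking form that appears is the classical Blanchfield form $\Bl$. The proof rests on two observations.
\begin{itemize}
\item[1.] If a group ring element $s$ annihilates a boundary curve $x$ in the homology of a suitable cover of the $4$-manifold, then $s\,\Bl(x,x)\,\overline s$ has no denominator (Lemma~\ref{lem:FM}).
\item[2.] So $\chi(s\overline s)=0$ for any character $\chi$ sending the meridian to a pole of $\Bl(x,x)$. We may therefore kill every class annihilated by an $s$ for which no conjugate of $s\overline s$ vanishes under $\chi$, and $x$ will survive. For generic $\chi$ this kills all the unwanted curves (Proposition~\ref{prop:series}).
\end{itemize}

Much is retained from earlier work. The knots come from \cite{CHL}, as does the plan of finding a coefficient system that sees just one of the innermost infection knots. The use of the Cheeger-Gromov bound goes back to \cite{CT}. Our $4$-manifold is assembled from the cobordisms of \cite{CHL3}, and enlarging the derived series by torsion is the idea of \cite{CHL5}. Lemmas~\ref{lem:rank} and \ref{lem:sig} adapt arguments of \cite[Section 4]{COT}. Lemma~\ref{lem:FM} is an elementary form of the isotropy principle of \cite{COT,CHL3}, and the character does the work of the unique factorization arguments of \cite{CHL5,CHL}. Franklin \cite{Fr} used $\Bl(x,x)$ to tell infection curves apart, and the hypothesis $\Bl(x,x)\ne0$ also appears in \cite{CK}.

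\section{The examples}

Let $\Lambda=\Z[t,t^{-1}]$. For a knot $R$, let $M_R$ be its zero surgery and $\A(R)=H_1(M_R;\Lambda)$ its Alexander module, which is annihilated by the Alexander polynomial $\Delta_R$. We regard $\Bl$ as taking values in $\Q(t)/\Q[t,t^{-1}]$. It is non-singular on $\A(R)\otimes\Q$, and each non-zero value has a pole at some root $z\neq0$ of $\Delta_R$.

\subsection{The amphichiral building blocks}

Let $\tau(v)=-v$ on $S^3=\mathbb R^3\cup\{\infty\}$, with coordinates $v=(v_1,v_2,v_3)$. The disk $Q=\{v_3=0,\ v_2\geq0\}\cup\{\infty\}$ is bounded by the $v_1$-axis. Attach to its boundary arcs $[0,1]$ and $[-\infty,-1]$ a band $\beta$ lying in the upper half-space, so that $Q\cup\beta$ is an unknotted annulus with $m\neq0$ full twists. Then $Q\cup\beta\cup\tau\beta$ is a plumbing of unknotted annuli with $m$ and $-m$ twists. Its boundary is the knot $\E^m$ of \cite{CHL}. Let $\eta$ and $\eta'$ be small circles around $\beta$ and $\tau\beta$.

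If we first tie a knot $B$ into $\beta$, keeping the framing, then $\tau\beta$ is tied into the mirror image of $B$, and we call the boundary $\E^m(B)$. This knot consists of the long edges of $\beta$ and $\tau\beta$. So it is $\tau$-invariant and contains both fixed points of $\tau$; that is, it is \textbf{strongly negative amphichiral}.

The knot $\E^m$ has Seifert matrix $\Theta=\left(\begin{smallmatrix}m&0\\-1&-m\end{smallmatrix}\right)$ and Alexander polynomial
$$
\Delta_m=m^2t^2-(2m^2+1)t+m^2 .
$$
This polynomial is irreducible, as $4m^2+1$ is not a square.

\begin{lem}\label{lem:eta}
Let $x=ut^j\eta'-v\eta\in\A(\E^m)$, where $j,u,v\in\Z$ and $(u,v)\neq(0,0)$. Then $\Bl(x,x)$ has a pole at each root of $\Delta_m$.
\end{lem}

\begin{proof}
The curves $\eta,\eta'$ are dual to the bands. Up to an overall sign, their self-pairings are the diagonal entries of $(t-1)(t\Theta-\Theta^T)^{-1}$ (see \cite{FP}). Thus
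$$
\Bl(\eta,\eta)=-\Bl(\eta',\eta')=\pm m(t-1)^2/\Delta_m\neq0 .
$$
If $ut^j\eta'=v\eta$ in $\A(\E^m)\otimes\Q$, then pairing each side with itself gives $(u^2+v^2)\Bl(\eta,\eta)=0$, which is false. So $x$ is non-zero in the simple module $\A(\E^m)\otimes\Q$, and generates it. Hence $\Bl(x,x)\neq0$, and its denominator is $\Delta_m$.
\end{proof}

\subsection{Doubling operators}

Let $\alpha$ be an unknotted curve in the complement of a knot $R$. \textbf{Infection} by a knot $B$ replaces a tubular neighborhood of $\alpha$ by the exterior of $B$. The meridian of $B$ is glued to the longitude of $\alpha$, and the longitude of $B$ to the reversed meridian of $\alpha$. This turns $R$ into a knot $R_\alpha(B)$ in $S^3$. If $\alpha$ is a meridian, the result is $R\#B$. If $R$ is ribbon and $\ell k(R,\alpha)=0$, then $(R,\alpha)$ is a \textbf{doubling operator}. Infection along curves of linking number zero does not change the Alexander module.

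\begin{lem}\label{lem:realize}
If $\delta\in\Lambda$ and $\delta(1)=\pm1$, there is a doubling operator $(R,\alpha)$ such that $\A(R)\cong\Lambda/(\delta(t)\delta(t^{-1}))$, with generator $\alpha$.
\end{lem}

\begin{proof}
Some knot has this module \cite[Section 7.C]{Ro}. The submodule generated by $\delta(t)$ is its own orthogonal complement, so the Seifert form of that knot is metabolic \cite{Ke}. Realize this form by a disk with bands in which the bands spanning a metabolizer form a trivial link. The boundary $R$ is ribbon. A curve representing a generator of $\A(R)$ can be unknotted by crossing changes with itself.
\end{proof}

\subsection{Knots of order at most two in $\F_n$}

Fix $n\geq2$ from now on.

\begin{defn}\label{def:K}
Choose an integer $m\ne0$, doubling operators $(R_k,\alpha_k)$ for $2\leq k\leq n$, and a knot $J$ of Arf invariant zero. Put $B_{n+1}=J$ and $B_k=(R_k)_{\alpha_k}(B_{k+1})$, and let
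$$
K=\E^m(B_2)\,\#\,\E^m .
$$
Thus $K$ arises from the ribbon knot $R_1=\E^m\#\E^m$ by infecting the first summand with $B_2$ along $\alpha_1=\eta$ and with $\overline{B}_2$ along $\eta'$, suitably oriented. The \textbf{type} of $K$ is $(\Delta_m,\Delta_{R_2},\dots,\Delta_{R_n})$.
\end{defn}

These are the knots $K^n$ of \cite{CHL}, with the operators numbered from the outside in.

\begin{prop}\label{prop:easy}
The knot $K$ is negative amphichiral, is smoothly slice in a rational homology $4$-ball, and lies in $\F_n$.
\end{prop}

\begin{proof}
Both summands are strongly negative amphichiral, and Kawauchi proved that every such knot bounds a smooth disk in a rational homology ball \cite{Ka,ALe}. This gives the first two claims. Knots of Arf invariant zero lie in $\F_0$ \cite[Section 8]{COT}. Infecting a ribbon knot by knots in $\F_i$, along a trivial link of curves of linking number zero, gives a knot in $\F_{i+1}$ \cite[Theorem 7.1]{CHL3}, \cite[Proposition 2.7]{CHL5}. Apply this $n$ times.
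\end{proof}

\section{Commutator series and filtrations}

Let $G^{(k)}$ denote the derived series of a group $G$.

\begin{defn}[\cite{COT,CHL5}]\label{def:solv}
A knot $K$ lies in $\F_n$ if $M_K$ bounds a compact, connected, oriented, smooth $4$-manifold $V$ with the following properties.
\begin{itemize}
\item[1.] Inclusion induces $H_1(M_K)\cong H_1(V)$.
\item[2.] Closed connected oriented surfaces $L_1,D_1,\dots,L_r,D_r$, embedded with trivial normal bundles, form a basis of $H_2(V)$. Their only intersections are one positive transverse point of $L_i\cap D_i$ for each $i$.
\item[3.] Each $\pi_1(L_i)$ and $\pi_1(D_i)$ maps into $\pi_1(V)^{(n)}$.
\end{itemize}
It lies in $\F_{n.5}$ if, moreover, each $\pi_1(L_i)$ maps into $\pi_1(V)^{(n+1)}$.
\end{defn}

By 1 and duality, $H_3(V)=0$. So $V$ has Euler characteristic $e(V)=2r$.

\begin{defn}[\cite{CHL5}]
Non-zero polynomials $p,q$ are \textbf{strongly coprime} if $z^v\neq w^u$ for all non-zero roots $z$ of $p$ and $w$ of $q$ and all non-zero integers $u,v$. Tuples $(p_1,\dots,p_n)$ and $(q_1,\dots,q_n)$ are \textbf{strongly coprime} if $p_1,q_1$ are coprime over $\Q$, or if $p_k,q_k$ are strongly coprime for some $k\geq2$.
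\end{defn}

The non-triviality theorem of \cite{CHL} is stated for a refinement of $\F_{n.5}$. We recall it only to recover that statement too; for \eqref{eq:big} the derived series suffices throughout. Let $\cP=(p_1,\dots,p_n)$ with $p_1$ symmetric, and suppose $H_1(G)\cong\Z$. Put $G^{(0)}_\cP=G$ and $G^{(1)}_\cP=[G,G]$. For $1\le k\leq n$, let $G^{(k+1)}_\cP$ consist of the elements of $G^{(k)}_\cP$ whose class in $H_1(G^{(k)}_\cP)$ is annihilated by a product of factors $q(b)$. Here $q\in\Lambda$, the element $b\in G^{(k-1)}_\cP/G^{(k)}_\cP$ acts by conjugation, and
\begin{itemize}
\item if $k=1$, then $b$ is a generator and $q$ is coprime to $p_1$ over $\Q$;
\item if $k\geq2$, then $q(1)\neq0$ and $q$ is strongly coprime to $p_k$.
\end{itemize}
This is the \textbf{derived series localized at $\cP$} of \cite{CHL5}, with the kernel of localization written as a torsion submodule. Using it in Definition~\ref{def:solv} defines $\F^\cP_{n.5}$. Since $G^{(k)}\subset G^{(k)}_\cP$, we have $\F_{n.5}\subset\F_{n.5}^\cP$.

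\section{von Neumann signature defects and intersection forms}

A group is \textbf{PTFA} if it has a finite normal series with torsion-free abelian quotients. We use left modules, and $s\mapsto\overline s$ is the involution of a group ring that inverts group elements. For a closed oriented $3$-manifold $M$ and $\phi\colon\pi_1(M)\to\G$, let $\rho(M,\phi)$ be the Cheeger-Gromov invariant. We quote the following general facts.

\begin{prop}\label{prop:facts}
Let $\G$ be PTFA.
\begin{itemize}
\item[1.] $\Z\G$ is an Ore domain, so it embeds in a skew field of fractions $\K$, which is flat over it \cite[Proposition 2.5]{COT}.
\item[2.] A map of free $\Z\G$-modules is injective if it is injective after applying $\Z\otimes_{\Z\G}-$ \cite{St}.
\item[3.] If $X$ is a finite connected complex with $\beta_1(X)=1$ and $\pi_1(X)\to\G$ is non-trivial, then $H_0(X;\K)=H_1(X;\K)=0$ \cite[Propositions 2.9, 2.11]{COT}.
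\item[4.] For a compact oriented $4$-manifold $W$ and $\phi\colon\pi_1(W)\to\G$, we have $\rho(\partial W,\phi)=\sigma^{(2)}(W,\phi)-\sigma(W)$. The $L^2$-signature $\sigma^{(2)}$ vanishes if the intersection form on $H_2(W;\K)$, modulo its radical, has an isotropic subspace of half the dimension \cite[Section 5]{COT}.
\item[5.] If $\phi$ is trivial then $\rho(M_J,\phi)=0$. If $\phi$ has infinite cyclic image then $\rho(M_J,\phi)=\rho_0(J)$, the average of the Levine-Tristram signatures of $J$ \cite[Section 2, Proposition 5.1]{COT2}.
\item[6.] For each knot $R$ there is a \textbf{Cheeger-Gromov constant} $C_R$ such that $|\rho(M_R,\phi)|\leq C_R$ for all $\G$ and $\phi$ \cite{CG}.
\end{itemize}
\end{prop}

For the rest of this section, $V$ satisfies conditions 1 and 2 of Definition~\ref{def:solv}, and $W$ is an \textbf{enlargement} of $V$. By this we mean a compact connected oriented $4$-manifold $W\supset V$ such that inclusion induces $H_1(V)\cong H_1(W)$, $e(W)=e(V)$, and $\partial W$ is a non-empty union of zero surgeries on knots. Let $\phi\colon\pi_1(W)\to\G$ be a homomorphism to a PTFA group.

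\begin{lem}\label{lem:rank}
The intersection form on $H_2(W;\K)$ has rank $2r$.
\end{lem}

\begin{proof}
Let $b_i$ and $c_i$ be the Betti numbers of $W$ and $\partial W$ over $\K$. Apply Proposition~\ref{prop:facts}(3) to $W$ and to each boundary component. It gives $b_0=b_1$ and $c_0=c_1$, since a space on which $\phi$ is trivial contributes $1$ to both sides. The rank is the dimension of the image $I$ of $H_2(W)$ in $H_2(W,\partial W)$. Over $\K$ there is an exact sequence
\begin{multline*}
0\to I\to H_2(W,\partial W)\to H_1(\partial W)\to H_1(W)\\
\to H_1(W,\partial W)\to H_0(\partial W)\to H_0(W)\to0 .
\end{multline*}
By duality the two relative groups have dimensions $b_2$ and $b_3$. Hence $\dim I=b_2-b_3=e(W)=2r$.
\end{proof}

\begin{lem}\label{lem:sig}
If $\phi$ is non-trivial on $\partial V$ and trivial on every $L_i$, then $\rho(\partial W,\phi)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rank} for the trivial group, the hyperbolic pairs $L_i,D_i$ account for the whole rank of the ordinary intersection form. So $\sigma(W)=0$.

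Lifts of the $L_i$ span an isotropic subspace of $H_2(V;\K)$. Replace $V$ by a homotopy equivalent $3$-complex, and consider the map
$$
C_3(V;\Z\G)\oplus(\Z\G)^r\to C_2(V;\Z\G)
$$
given by the boundary operator and these lifts. It is injective after applying $\Z\otimes_{\Z\G}-$, because $H_3(V)=0$ and the $L_i$ are independent in $H_2(V)$. So it is injective, and the lifts are independent in $H_2(V;\K)$.

The form on $H_2(V;\K)$ is non-singular, since $H_2(\partial V;\K)=0$ by Proposition~\ref{prop:facts}(3) and duality. Hence the $r$ lifts remain independent in $H_2(W;\K)$ modulo the radical, a space of dimension $2r$. Now apply Proposition~\ref{prop:facts}(4).
\end{proof}

The next lemma is a condition of Fox-Milnor type.

\begin{lem}\label{lem:FM}
Suppose $\phi$ is trivial on every $L_i$ and $D_i$. Let $M_R$ be a component of $\partial W$ on which $\phi$ has infinite cyclic image, and let $a\in\G$ be the image of the meridian. Suppose $s\in\Z\G$ commutes with $a$ and annihilates the image of $x\in\A(R)$ in $H_1(W;\Z\G)$. Then $\Bl(x,x)=f/p$ for some coprime $f,p\in\Lambda$ with
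$$
s\,f(a)\,\overline s\in p(a)\,\Z\G .
$$
\end{lem}

\begin{proof}
Work in the $\G$-cover of $W$, and write $\langle c,c'\rangle=\sum_{g\in\G}(c\cdot gc')g$ for chains in general position. The preimage of $M_R$ consists of disjoint translates of its infinite cyclic cover $\widetilde M$, on which $a$ acts as $t$. Represent $x$ by $1$-cycles $\xi,\xi'$ in $\widetilde M$ with disjoint projections. Put $p=\Delta_R$, and choose $2$-chains $d,d'$ in $\widetilde M$ with boundaries $p(a)\xi$ and $p(a)\xi'$. By the definition of the Blanchfield form, $\Bl(x,x)=f/p$, where $f(a)=\pm\langle d,\xi'\rangle$ is computed in the boundary.

Choose $2$-chains $c,c'$ in the cover of $W$ with boundaries $s\xi$ and $s\xi'$. The surfaces $L_i,D_i$ lift to hyperbolic pairs, denoted by the same letters. After subtracting $\sum_i(\langle c,D_i\rangle L_i+\langle c,L_i\rangle D_i)$ from $c$, we may assume that $c$ is orthogonal to all of them. Since $s$ commutes with $a$, the chains
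$$
y=p(a)c-sd,\qquad y'=p(a)c'-sd'
$$
are cycles. The cycle $y$ is orthogonal to the $L_i$ and $D_i$, which account for the whole rank of the form over $\K$ by Lemma~\ref{lem:rank}. So $y$ lies in the radical, and $\langle y,y'\rangle=0$.

Push $y$ into the interior along a collar. It then misses the translates of $d'$, and $d$ meets the translates of $c'$ where it used to meet those of $s\xi'$. Therefore
$$
0=\langle y,y'\rangle=\bigl(p(a)\langle c,c'\rangle\pm s\,f(a)\,\overline s\,\bigr)\,\overline{p(a)} .
$$
As $\Z\G$ is a domain, we may cancel $\overline{p(a)}$, and then any common factor of $f$ and $p$.
\end{proof}

\section{Statements of the main results}

\begin{thm}\label{thm:main}
Let $K$ be as in Definition~\ref{def:K}, of type $\cP$. Suppose that
\begin{itemize}
\item[1.] $\Bl(\alpha_k,\alpha_k)\neq0$ for $2\leq k\leq n$;
\item[2.] $|\rho_0(J)|>C_{R_1}+\dots+C_{R_n}$.
\end{itemize}
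Let $K_1,\dots,K_l$, $l\geq0$, be any knots as in Definition~\ref{def:K} whose types are strongly coprime to $\cP$. Then $K\#K_1\#\cdots\#K_l$ does not lie in $\F^\cP_{n.5}$, and hence does not lie in $\F_{n.5}$.
\end{thm}

Condition 1 holds whenever $\alpha_k$ generates $\A(R_k)\otimes\Q\neq0$. So the case $l=0$ contains \cite[Theorem 5.5]{CHL}, where the bound required in 2 is twice as large. Condition 2 holds when $J$ is the sum of a large even number of right-handed trefoils.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. First we deduce the independence theorems from it.

\begin{cor}[{\cite[Theorem 5.7]{CHL}}]
For $m\geq1$ let $\mathcal R^m$ be a doubling operator with Alexander polynomial $(mt-(m+1))((m+1)t-m)$ whose curve generates the rational Alexander module. For each tuple $(m_1,\dots,m_n)$ of positive integers, form $K$ from $\E^{m_1}$, the operators $R_k=\mathcal R^{m_k}$ $(k\ge2)$, and any Arf invariant zero knot $J$ satisfying condition 2. These knots are a basis of a subgroup $\Z_2^\infty$, both in $\mathbb G_n$ and in $\mathcal C$.
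\end{cor}

\begin{proof}
By Proposition~\ref{prop:easy} and Theorem~\ref{thm:main}, it suffices to see that distinct tuples give strongly coprime types. The roots of $\Delta_m$ satisfy $t+t^{-1}=2+m^{-2}$, so the $\Delta_m$ are pairwise coprime. Suppose that $(m'+1)/m'=((m+1)/m)^\theta$ for a rational $\theta$, necessarily positive. Both fractions are in lowest terms, so $m'=m^\theta$ and $m'+1=(m+1)^\theta$. As $(m+1)^\theta-m^\theta$ increases strictly with $\theta>0$, we get $\theta=1$ and $m=m'$.
\end{proof}

For $G=\pi_1(M_K)$, let $G_r^{(i)}$ be the rational derived series: $G_r^{(0)}=G$, and $G_r^{(i+1)}$ is the kernel of $G_r^{(i)}\to H_1(G_r^{(i)};\Q)$. Put $\G_i=G/G_r^{(i+1)}$. The $i$th \textbf{higher-order Alexander module} of $K$ is $\A_i(K)=H_1(M_K;\Z\G_i)$.

\begin{thm}[{\cite[Theorem 5.8]{CHL}}]\label{thm:bigsum}
Let $n\geq2$. Let $\mathbb P_n$ be a set of pairwise strongly coprime tuples $(\delta_1,\dots,\delta_n)$ of primes of $\Lambda$, where $\delta_i(1)=\pm1$ and $\delta_1$ is one of the polynomials $\Delta_m$. One can assign a knot $K$ to each tuple so that:
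\begin{itemize}
\item[1.] each $K$ is negative amphichiral, lies in $\F_n$, and is smoothly slice in a rational homology $4$-ball;
\item[2.] these knots are a basis of a subgroup $\bigoplus_{\mathbb P_n}\Z_2\subset\mathbb G_n$;
\item[3.] $K$ has Alexander polynomial $\delta_1(t)\delta_1(t^{-1})$, and for $1\leq i\leq n-1$ there are non-trivial $x,x'\in\G_i$, represented in $G^{(i)}$, such that $\A_i(K)$ has a direct summand
$$
\frac{\Z\G_i}{\Z\G_i\,\delta_{i+1}(x)\delta_{i+1}(x^{-1})}\oplus\frac{\Z\G_i}{\Z\G_i\,\delta_{i+1}(x')\delta_{i+1}(x'^{-1})}
$$
in which both terms are non-zero.
\end{itemize}
\end{thm}

\begin{proof}[Proof, assuming Theorem~\ref{thm:main}]
Given a tuple, write $\delta_1=\Delta_m$. Then $m\neq0$, since $\Delta_0$ is a unit. For $k\geq2$ obtain $(R_k,\alpha_k)$ from $\delta_k$ by Lemma~\ref{lem:realize}. Choose $J$ satisfying condition 2 of Theorem~\ref{thm:main}, and form $K$. Part 1 is Proposition~\ref{prop:easy}. Strong coprimality is unaffected by inverting roots, so the types of these knots are pairwise strongly coprime. By Theorem~\ref{thm:main}, no non-empty sum of distinct ones lies in $\F_{n.5}$. This is part 2.

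For part 3, the Alexander polynomial is that of $R_1$, namely $\Delta_m^2$. The manifold $M_K$ contains disjoint copies $X,X'$ of the exteriors of $B_{i+1}$ and its mirror image. Let $x,x'$ be their meridians. We show by induction on $i$ that $x,x'\in G^{(i)}\smallsetminus G_r^{(i+1)}$, and obtain the summands along the way. For $i=1$ these curves are $\eta$ and $\eta'$, and Lemma~\ref{lem:eta} applies.

Assume the claim for $i$. Then $\pi_1(X)$ maps into $G^{(i)}$, so its image in $\G_i$ is abelian, and equals $\langle x\rangle\cong\Z$. In the $\G_i$-cover, each component over $X$ is thus an infinite cyclic cover of $X$. Its boundary is connected, and maps trivially to its first homology because a Seifert surface lifts. The same holds for $X'$. By the Mayer-Vietoris sequence, $H_1(X;\Z\G_i)\oplus H_1(X';\Z\G_i)$ is a direct summand of $\A_i(K)$. Here
$$
H_1(X;\Z\G_i)=\Z\G_i\otimes_\Lambda\A(R_{i+1}),\qquad t\mapsto x,
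$$
is the stated cyclic module. As a group it is a sum of copies of $\A(R_{i+1})$, so its generator $\alpha_{i+1}$ has infinite order. Hence $\alpha_{i+1}$, which is the meridian of $B_{i+2}$, lies in $G^{(i+1)}\smallsetminus G_r^{(i+2)}$. The same argument applies in $X'$, which completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Generic characters}\label{sub:char}

Let $A$ be a torsion-free abelian normal subgroup of a countable group $\G$, let $1\neq a\in A$, and let $z=e^\lambda$ be a non-zero algebraic number. Extend $a$ to a basis $a,a_1,a_2,\dots$ of $A\otimes\Q$, and choose algebraically independent positive reals $\theta_1,\theta_2,\dots$. The formula
$$
\chi\Bigl(r_0a+\sum r_ia_i\Bigr)=e^{r_0\lambda}\prod\theta_i^{r_i}\qquad(r_i\in\Q)
$$
defines a character of $A$ with $\chi(a)=z$. Its value at $c$ is algebraic only if $c$ is a rational multiple of $a$. Extend $\chi$ to a ring homomorphism $\Z A\to\mathbb C$, and put
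$$
S=\{s\in\Z A\mid \chi(g\,s\overline s\,g^{-1})\neq0\text{ for all }g\in\G\}.
$$
This set is closed under products and conjugation, and it contains the non-zero integers.

\begin{lem}\label{lem:char}
Let $q\in\Lambda$ and $b\in A$. Then $q(b)\in S$ in each of the following cases:
\begin{itemize}
\item[(a)] $\G=\langle a\rangle$, $b=a^{\pm1}$, and $q(z)q(z^{-1})\neq0$;
\item[(b)] $q(1)\neq0$, and $q$ is strongly coprime to a polynomial with root $z$;
\item[(c)] $q(1)\neq0$, and no conjugate $c$ of $b^{\pm1}$ satisfies $c^u=a^v$ with $u,v\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
If $q(b)\notin S$, then $w=\chi(c)$ is a root of $q$ for some conjugate $c$ of $b^{\pm1}$. This rules out (a). If also $q(1)\neq0$, then $w$ is algebraic and $c\neq1$. So $c^u=a^v$ for some non-zero integers $u,v$, and hence $w^u=z^v$. This rules out (b) and (c).
\end{proof}

\subsection{The $4$-manifold}

Write $\cP=(p_1,\dots,p_n)$, and suppose that $K\#K_1\#\cdots\#K_l$ lies in $\F_{n.5}^\cP$ via $V$.

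A boundary component $M_{R_\alpha(B)}$ of a $4$-manifold can be \textbf{split} as follows. Attach $S^1\times D^2\times[0,1]$ along a product neighborhood of the torus bounding the exterior of $B$, with $\partial D^2$ going to the longitude of $B$. This replaces the component by $M_R\sqcup M_B$, and the meridian of $B$ is now freely homotopic to $\alpha\subset M_R$. The Euler characteristic is unchanged. So is $H_1$, because the longitude is null-homologous.

Starting from $V$, split first at the connected sums separating $K,K_1,\dots,K_l$, and then at every infection in Definition~\ref{def:K}. The knot $K$ gives rise to two sequences of boundary components with a common first term,
$$
(M_{R_1},M_{R_2},\dots,M_{R_n},M_J)\quad\text{and}\quad(M_{R_1},M_{\overline R_2},\dots,M_{\overline R_n},M_{\overline J}).
$$
We call them the \textbf{main branch} and the \textbf{mirror branch}. Each $K_j$ likewise gives two branches. Every component that is neither on the main branch nor the last term of a branch is the zero surgery on a ribbon knot. Cap each of these off with a ribbon disk exterior. Such an exterior is a homology circle whose $H_1$ is generated by the meridian, so again $H_1$ and the Euler characteristic are unchanged.

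The result is an enlargement $W$ of $V$. Its boundary consists of $M_{R_1},\dots,M_{R_n}$ and the last terms of all the branches. Let $\pi=\pi_1(W)$.

For any branch $(N_1,\dots,N_{n+1})$, let $\mu_k\in\pi$ be the meridian in $N_k$, defined up to conjugacy. Then $\mu_1$ generates $H_1(W)$. Also $\mu_k$ normally generates $\pi_1(N_k)$, and $\mu_{k+1}$ is freely homotopic to the infection curve in $N_k$, which is null-homologous there. So for any normal subgroup $H\subset\pi$,
\begin{equation}\label{eq:down}
\mu_k\in H\ \Longrightarrow\ \pi_1(N_k)\text{ maps into }H\ \Longrightarrow\ \mu_{k+1}\in[H,H]\quad(\text{if }k\leq n).
\end{equation}
In particular $\pi_1(N_k)$ maps into $\pi^{(k-1)}$.

\subsection{The coefficient system}

\begin{prop}\label{prop:series}
There are normal subgroups $\pi=\pi^{[0]}\supset\pi^{[1]}\supset\dots\supset\pi^{[n+1]}$ of $\pi$, with torsion-free abelian successive quotients, such that
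\begin{itemize}
\item[1.] $\pi_1(V)^{(k)}_\cP$ maps into $\pi^{[k]}$ for each $k$;
\item[2.] on the main branch, $\mu_k\notin\pi^{[k]}$ for each $k\ge1$;
\item[3.] on every other branch, $\mu_{n+1}\in\pi^{[n+1]}$.
\end{itemize}
\end{prop}

\begin{proof}
For $1\leq k\leq n$ choose a pole $z_k\neq0$ of $\Bl(\alpha_k,\alpha_k)$. One exists by Lemma~\ref{lem:eta} if $k=1$, and by hypothesis otherwise. It is a root of $p_k$.

Put $\pi^{[1]}=[\pi,\pi]$, so that 1 and 2 hold for $k=1$. Suppose the series has been built through $\pi^{[k]}$, where $k\leq n$, and satisfies 1 and 2 so far. Apply Subsection~\ref{sub:char} to
$$
\G=\pi/\pi^{[k]},\qquad A=A_k=\pi^{[k-1]}/\pi^{[k]},\qquad z=z_k,
$$
with $a$ the class of $\mu_k$ on the main branch. Call the resulting set $S_k$. The abelianization of $\pi^{[k]}$ is $H_1(W;\Z\G)$. Define
$$
\pi^{[k+1]}=\{g\in\pi^{[k]}\mid s[g]=0\text{ in }H_1(W;\Z\G)\text{ for some }s\in S_k\}.
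$$
This is a subgroup because $S_k$ is commutative and closed under products. It is normal in $\pi$ because $S_k$ is closed under conjugation. The quotient $A_{k+1}=\pi^{[k]}/\pi^{[k+1]}$ is abelian, and is torsion-free because $S_k$ contains the non-zero integers.

\smallskip
\emph{Property 1.} The factors $q(b)$ that define $\pi_1(V)_\cP^{(k+1)}$ map into $S_k$. This is Lemma~\ref{lem:char}(a) if $k=1$, since $z_1^{\pm1}$ are the roots of $p_1$, and Lemma~\ref{lem:char}(b) if $k\geq2$. Hence $\pi_1(V)_\cP^{(k+1)}$ maps into $\pi^{[k+1]}$.

\smallskip
\emph{Property 2.} We show more generally that, for $x\in\A(R_k)$,
\begin{equation}\label{eq:survive}
\Bl(x,x)\text{ has a pole at }z_k\ \Longrightarrow\ x\text{ has non-trivial image in }A_{k+1}.
\end{equation}
Suppose instead that some $s\in S_k$ annihilates $x$ in $H_1(W;\Z\G)$. The image of $\pi_1(M_{R_k})$ in $\G$ lies in $A$, so it is $\langle a\rangle\cong\Z$. The groups $\pi_1(L_i)$ and $\pi_1(D_i)$ map trivially to $\G$ by 1, since $k\leq n$. So Lemma~\ref{lem:FM} gives
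$$
s\overline s\,f(a)=p(a)\,h,\qquad h\in\Z\G,\qquad p(z_k)=0\neq f(z_k).
$$
The left side and $p(a)$ lie in $\Z A$, so we may discard the terms of $h$ outside $A$. Applying $\chi$ now gives $\chi(s\overline s)=0$, contrary to $s\in S_k$. This proves \eqref{eq:survive}. Taking $x=\alpha_k$ gives $\mu_{k+1}\notin\pi^{[k+1]}$, and completes the construction of the series.

\smallskip
\emph{Property 3.} Let $(N_1,\dots,N_{n+1})$ be another branch, coming from a knot of type $(q_1,\dots,q_n)$. Let $b_k\in A_k$ be the class of its meridian $\mu_k$. Since $q_k$ annihilates $H_1(N_k;\Lambda)$, the element $q_k(b_k)$ annihilates a conjugate of $\mu_{k+1}$ in the abelianization of $\pi^{[k]}$. It suffices to find one $k\leq n$ with $q_k(b_k)\in S_k$. For then $\mu_{k+1}\in\pi^{[k+1]}$, and \eqref{eq:down} gives $\mu_{n+1}\in\pi^{[n+1]}$. Note that $q_k(1)=\pm1$.

If the branch comes from some $K_j$, strong coprimality of the types provides such a $k$, by Lemma~\ref{lem:char}(a) or (b).

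For the mirror branch take $k=2$. Conjugation acts on $A_2$ through powers of $t$. Up to sign and such powers, $a$ and $b_2$ are the images of $\eta$ and $\eta'$. By Lemma~\ref{lem:eta} and \eqref{eq:survive} for $k=1$, no element $ut^j\eta'-v\eta$ with $u,v\neq0$ dies in $A_2$. So Lemma~\ref{lem:char}(c) applies.
\end{proof}

\subsection{The contradiction}

Let $\phi$ be the projection of $\pi$ onto the PTFA group $\pi/\pi^{[n+1]}$. It is non-trivial on the meridian of $\partial V$, and it is trivial on every $L_i$ by Proposition~\ref{prop:series}(1). So $\rho(\partial W,\phi)=0$ by Lemma~\ref{lem:sig}.

On the last term $M_J$ of the main branch, $\phi$ takes values in $A_{n+1}$ and is non-trivial by Proposition~\ref{prop:series}(2). So its image there is infinite cyclic. On the last term of every other branch, $\phi$ is trivial by Proposition~\ref{prop:series}(3). Proposition~\ref{prop:facts}(5) and (6) now give
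$$
|\rho_0(J)|=\Bigl|\sum_{k=1}^n\rho(M_{R_k},\phi)\Bigr|\leq C_{R_1}+\dots+C_{R_n}.
$$
This contradicts condition 2, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
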